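\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bC}{\mathbf{C}}
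\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[K3 surfaces of genus thirteen from curves of genus three]{The K3 surfaces of genus thirteen that come from curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanemitsu and Mukai realized a general polarized K3 surface $(S,h)$ of degree $24$ as a zero locus in the moduli space of rank two bundles with fixed odd determinant on a curve of genus $3$.
We determine all K3 surfaces, possibly with rational double points, that arise from this construction when its two marked points are allowed to coincide.
They are those with $(D\cdot h)^2-24(D^2)\ge 36$ for every divisor class $D\notin\bZ h$.
If the inequality is always strict, as it is for every Brill--Noether general surface, then the surface is also an intersection of two adjoint varieties of $\Spin(7)$ in $\Gr(\bC^8,2)$.
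\end{abstract}

\maketitle

\section{Introduction}

For $g\le 10$ and $g=12$, Mukai's models of K3 surfaces of genus $g$ cover an explicit open subset of the moduli space $\sF_g$, the Brill--Noether general locus (see \cite{GLT15} and \cite{BKM25}).
The models in genus $13$ \cite{Muk06,KM23}, like the recent ones in genus $15$ and $21$ \cite{Men26a,Men26b}, were established for a general surface.
In this article we find the exact range of the model of Kanemitsu and Mukai \cite{KM23}.

Let $C$ be a smooth curve of genus $3$, and $\sN$ the moduli space of stable rank two bundles on $C$ with a fixed determinant $\xi$ of odd degree.
It is a Fano $6$-fold with $\Pic\sN=\bZ\alpha$ and $K_\sN=-2\alpha$.
Let $\sU$ be the universal bundle with determinant $\sO(\alpha)\boxtimes\xi$, and put $\sU_p=\sU|_{\sN\times\{p\}}$.
A sheaf $\tau$ of length two on $C$, with associated divisor $p_1+p_2$, defines a rank four bundle
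\[
\sU_\tau=\pi_{\sN*}(\sU\otimes\pi_C^*\tau).
\]
It is $\sU_{p_1}\oplus\sU_{p_2}$ if $p_1\ne p_2$, and a self-extension of $\sU_{p_1}$ otherwise.

Let $S$ be a smooth K3 surface, $h$ a nef class with $(h^2)=24$, and $\bar S$ the contraction of the curves of degree zero.
A \emph{presentation} of $(S,h)$ is an isomorphism of $\bar S$ with the zero scheme $(s)_0$ of a section $s\in H^0(\sU_\tau)$, for some $C$ and $\tau$, which takes $\alpha$ to $h$.
By \cite[Theorem 1.2]{KM23}, a general member of $\sF_{13}$ has a presentation.

For $D\in\Pic S$, set
\[
\Delta(D)=(D\cdot h)^2-24(D^2).
\]
We call $(S,h)$ \emph{admissible} if $\Delta(D)\ge36$ for all $D\notin\bZ h$.
Since $\Delta$ is non-negative and depends only on $\pm D$ modulo $h$, this means that $h$ is primitive and that no class has
\begin{equation}\label{eq:list}
(D^2,D\cdot h)=(0,1),\dots,(0,5),\ (2,7),\ (2,8),\ (2,9),\ (4,10)\text{ or }(4,11).
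\end{equation}

\begin{theorem}[Classification]\label{thm:main}
$(S,h)$ has a presentation if and only if it is admissible.
In that case one can take $p_1\neq p_2$, except possibly when $\Delta$ takes both of the values $36$ and $48$ on $\Pic S$.
\end{theorem}

So the construction misses exactly ten Noether--Lefschetz divisors.

The presentations come from the K3 surface $T$ of stable bundles on $S$ with Mukai vector $(2,h,6)$, which carries a natural nef class $\hat h$ of degree $6$ (Section~\ref{sec:T}).
The correspondence of \cite{KM23} between presentations and singular members of $|\hat h|$ is birational.
We show that it applies to every member of geometric genus $3$.

\begin{theorem}[Presentations and singular hyperplane sections]\label{thm:sections}
Let $(S,h)$ be admissible.
Then $|\hat h|$ contains integral curves of geometric genus $3$.
Let $C'$ be any such curve, $C$ its normalization, and $p_1'+p_2'$ the divisor over its node or cusp.
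\begin{enumerate}
\item The universal bundle on $S\times T$ induces a family of stable bundles of odd degree on $C$, whose classifying map embeds $\bar S$ in $\sN$.
\item This embedding is a presentation, and $p_1+p_2+p_1'+p_2'\sim K_C$.
\item Every presentation such that all the bundles $\sU_z|_S$ $(z\in C)$ belong to $T$ is obtained in this way.
\end{enumerate}
\end{theorem}

The linear equivalence in (2) is noted in \cite[Section 1]{KM23} for hyperelliptic $C$, and left open there for other curves.
The Grassmannian description of \cite{KM23} extends as well.

\begin{theorem}[K3 surfaces in $\Gr(\bC^8,2)$]\label{thm:Ad}
Assume that $\Delta(D)>36$ for all $D\notin\bZ h$.
Then $(S,h)$ has a presentation with $C$ hyperelliptic and $p_1\ne p_2$, and $\bar S$ is the scheme-theoretic intersection of two adjoint (that is, contact homogeneous) varieties of $\Spin(7)$ in $\Gr(\bC^8,2)$.
\end{theorem}

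Recall that $(S,h)$ is \emph{Brill--Noether general} if $h^0(D)h^0(h-D)<14$ for all $D\ne0,h$.
By Riemann--Roch, this excludes \eqref{eq:list} as well as $(0,6)$ and $(6,12)$.

\begin{corollary}
The conclusions of Theorems~\ref{thm:sections} and~\ref{thm:Ad} hold for every Brill--Noether general K3 surface of genus $13$, and in particular whenever $\Pic S=\bZ h$.
\end{corollary}

\begin{example}\label{ex:segre}
A very general codimension two linear section of $(\bP^1)^4\subset\bP^{15}$ has a presentation with $C$ hyperelliptic and $\sU_\tau=\sU_p^{\oplus2}$, where $p$ is general \cite[Section 2]{KM23}.
By the Noether--Lefschetz theorem, its Picard group is generated by four elliptic curves of degree $6$.
Thus $\Delta\equiv0$ or $36\pmod{48}$, and the surface is admissible, although it is not Brill--Noether general.
\end{example}

\begin{remark}
The exceptional locus in Theorem~\ref{thm:main} has codimension at least two, and we do not decide whether a split $\sU_\tau$ always suffices there.
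Nor do we prove a converse to Theorem~\ref{thm:Ad}.
\end{remark}

\subsection{Methods}
The idea of recovering $s$ from the cokernel of a restriction map on $C$ is due to \cite{KM23}.
Their arguments by specialization are replaced here by estimates for sheaves on $T$.
These use kernels of maps to sheaves on curves, as in Lazarsfeld \cite{Laz86}, and Harder--Narasimhan polygons, in the spirit of Feyzbakhsh \cite{Fey20}.
Lemma~\ref{lem:heart} is a variant of a result of Huybrechts \cite{Huy08}.
The cohomology computations on $\sN$ rest on the work of Tevelev and Torres \cite{TT,Tev}.

\subsection{Organization of the paper}
Section~\ref{sec:N} concerns $\sN$, and Section~\ref{sec:T} concerns $T$.
In Section~\ref{sec:C} we restrict bundles from $T$ to $C$.
Section~\ref{sec:proofs} proves Theorem~\ref{thm:sections} and the equivalence in Theorem~\ref{thm:main}.
Section~\ref{sec:Q} proves the remaining assertion of Theorem~\ref{thm:main}, and Theorem~\ref{thm:Ad}.

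\subsection{Notations and convention}
The ground field is $\bC$.
\begin{itemize}
\item $\pi_X$ is the projection from a product to its factor $X$. Pull-backs by projections are often omitted.
\item $P=p_1+p_2$ and $P'=p_1'+p_2'$.
\item For a bundle $G$ on $C$, we put $e(G)=\deg G-\frac12\rk G\cdot\deg\xi$. So $e=0$ for members of $\sN$, and $e\in\frac12+\bZ$ for line bundles.
\item Slopes on $S$ and $T$ are taken with respect to $h$ and $\hat h$. The \emph{stable factors} of a torsion-free sheaf are the graded pieces of a filtration whose graded pieces are torsion-free and $\mu$-stable, with non-increasing slopes.
\item A sheaf is \emph{acyclic} if all its cohomology groups vanish.
\end{itemize}

\section{The moduli space of rank two bundles}\label{sec:N}

\subsection{The bundle of global sections}
We use the following facts, for which see \cite[Section 3]{KM23}.
Each $\sU_p$ is globally generated and has no higher cohomology.
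The bundle $W=\pi_{C*}\sU$ has rank $8$ and $e(W)=-8$.
The component of $(4c_2-c_1^2)(\sU)$ in $H^2(\sN)\otimes H^2(C)$ is $2\alpha\otimes[\mathrm{pt}]$.
By Grothendieck--Riemann--Roch, if $L\in\Pic C$ and $\chi=\chi(F\otimes L)$ for $F\in\sN$, then
\begin{equation}\label{eq:c1}
c_1(R\pi_{\sN*}(\sU\otimes L))=\tfrac12(\chi-1)\alpha.
\end{equation}

Each $F\in\sN$ has an evaluation map $W\to F$.
Since $\tau\simeq\mathcal{E}xt^1(\tau,\sO_C)$, a section $s$ of $\sU_\tau$ is the same as an extension
\[
0\to W\to W_s\to\tau\to0.
\]
Its value at $F$ is the push-out in $\Ext^1(\tau,F)$.
So $s$ vanishes at $F$ if and only if $W\to F$ extends to $W_s$, and likewise for families.

\begin{lemma}\label{lem:det}
$\det W\simeq\xi^4\otimes K_C^{-2}$.
\end{lemma}

\begin{proof}
The line bundle $\xi^4\otimes\det W^{-1}$ has degree $8$.
It does not change when $\sU$ is twisted by a line bundle on $C$, so it depends only on $C$.
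Every rational section of the universal Picard variety in genus $3$ is a power of $K_C$ \cite{Mes87}.
This gives the assertion for general $C$, and hence for all $C$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $L$ be a line bundle with $e(L)=-3/2$, and put $M=\xi\otimes L^{-1}\otimes K_C^{-1}$.
Then $\Hom(L,F)=0$ for general $F\in\sN$.
There is a nonzero map $M\to W$ whose composite with $W\to F$ vanishes whenever $\Hom(L,F)\ne0$.
\end{lemma}

\begin{proof}
Counting extensions, the bundles $F$ with $\Hom(L,F)\neq0$ depend on at most $4$ parameters.
We have $\chi(M,F)=1$ and $\Ext^1(M,F)=\Hom(L,F)^\vee$.
Represent $R\pi_{\sN*}(\sU\otimes M^{-1})$ by a map from a bundle of rank $n+1$ to one of rank $n$.
The two determinants agree by \eqref{eq:c1}, so the maximal minors define a section of the kernel $\pi_{\sN*}(\sU\otimes M^{-1})$.
This is an element of $\Hom(M,W)$, and it gives the zero map $M\to F$ exactly when $\Ext^1(M,F)\ne0$.
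\end{proof}

\begin{proposition}[Subsheaves of $W$]\label{prop:W}
A subsheaf $K\subset W$ of rank $m=1,2,3,4$ has $e(K)\le-\frac52,-4,-\frac92,-6$, respectively.
\end{proposition}

\begin{proof}
Let $F\in\sN$ be general.
Since $H^0(\sU_p(-1))=0$, two independent sections of $\sU_p$ are generically independent.
So $K\to F$ has generic rank $\min(m,2)$.
The case $m=1$ follows from Lemma~\ref{lem:theta}.
If $m=2$, then the divisor of $F/K$ lies in a fixed linear system of degree $-e(K)$.
If this degree were at most $3$, then $F$ would depend on at most $3+1$ parameters.

Bundles having a line subbundle with $e=-1/2$ depend on $5$ parameters, so $F$ has none.
It follows that every line bundle $L$ with $-7/2\le e(L)\le-1/2$ satisfies
\begin{equation}\label{eq:hom}
\dim\Hom(L,F)\le-e(L)-\tfrac12 .
\end{equation}
Indeed, for $e(L)=-3/2$, a pencil of maps would contain one that vanishes at a point.
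The two lower degrees then follow from Riemann--Roch and duality.

Now let $m\ge3$.
Let $K'$ be the kernel of $K\to F$ and $k$ the length of the cokernel, so that $e(K')=e(K)+k$.
Since the map deforms with $F$, the tangent space of $\sN$ lies in the kernel of $\Ext^1(F,F)\to\Ext^1(K,F)$.
Hence
\[
6\le\dim\Hom(K',F)+2k.
\]
If $m=3$ and $e(K)\ge-7/2$, then $k\le1$ by the case $m=1$, and the right side is at most $3+k$.
If $m=4$ and $e(K)\ge-5$, then $k\le1$ by the case $m=2$.
By Nagata's theorem \cite{Nag70}, $K'$ has a line subbundle $L$ with $2e(L)\ge e(K')-3$.
Thus $e(L)\in\{-7/2,-5/2\}$, and \eqref{eq:hom} applies to $L$ and $K'/L$.
The right side is then at most $4+k$.
Both cases are contradictory.
\end{proof}

\subsection{Cohomology groups}
The bundle $\sU$ and its tensor square $\sU^{\boxtimes2}$ on $\sN\times C^{(2)}$ define fully faithful functors from $D^b(C)$ and $D^b(C^{(2)})$ to $D^b(\sN)$ \cite[Theorem 1.1]{TT}.
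Let $\sC$ and $\sG$ be their images.
The point $x+y\in C^{(2)}$ goes to a bundle $G_{x+y}$.
It is $\sU_x\otimes\sU_y$ for $x\ne y$, and an extension of $S^2\sU_x$ by $\sO(1)$ for $x=y$.
By \cite[Theorem 1.1]{Tev}, there is a semiorthogonal decomposition
$D^b(\sN)=\langle\sC(-2),\sO(-1),\sC(-1),\sO,\sG(-1)\rangle$.
Twisting and using Serre duality, we obtain
\begin{equation}\label{eq:sod}
D^b(\sN)=\langle\sO,\sG(-1),\sC,\sO(1),\sC(1)\rangle=\langle\sO,\sC,\sO(1),\sG,\sC(1)\rangle.
\end{equation}

\begin{proposition}\label{prop:vanish}
Let $x,y,z,w\in C$.
\begin{enumerate}
\item The following bundles are acyclic:
\[
\sO(-1),\quad \sU_x^\vee,\quad \sU_x^\vee(-1),\quad \sU_x^\vee\otimes\sU_y^\vee,\quad \sU_x\otimes\sU_y^\vee\otimes\sU_z^\vee,\quad \sU_x^\vee\otimes\sU_y^\vee\otimes\sU_z^\vee.
\]
\item If $C$ is not hyperelliptic, there is an automorphism $\sigma$ of $C^{(2)}$ such that $\sU_x\otimes\sU_y^\vee\otimes\sU_z^\vee\otimes\sU_w^\vee$ is acyclic exactly when $x+y\ne\sigma(z+w)$.
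\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sU_x^\vee=\sU_x(-1)$, the first four cases of (1) are read off from \eqref{eq:sod}.
They show that the factor $\sO(1)$ of $G_{2x}$ contributes nothing below, so that we may treat $G_{2x}$ as $\sU_x\otimes\sU_x$.
The fifth case is $R\Hom(\sU_z,G_{x+y}(-1))=0$, and the sixth is Serre dual to it.

The cohomology in (2) is $R\Hom(G_{z+w},G_{x+y}(-1))$.
By \eqref{eq:sod}, left mutation through $\langle\sC,\sO(1)\rangle$ is an equivalence $\sG\to\sG(-1)$, and applying it to $G_{z+w}$ does not change this $R\Hom$.
The surface $C^{(2)}$ is isomorphic to the theta divisor, so its canonical class is ample.
By \cite{BO01}, every autoequivalence of $D^b(C^{(2)})$ is composed of an automorphism, a twist by a line bundle and a shift.
This proves (2).
\end{proof}

\begin{corollary}\label{cor:Z}
Assume that $Z=(s)_0$ has dimension two.
\begin{enumerate}
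\item $H^i(Z,\sU_z)=0$ for $i>0$ and all $z$, and $H^0(\sN,\sU_z)\simeq H^0(Z,\sU_z)$ for $z\notin P$.
\item If $C$ is not hyperelliptic and $x+y\neq\sigma(P)$, then $\Ext^i_\sN(\sU_y,\sU_x)\to\Ext^i_Z(\sU_y,\sU_x)$ is bijective for $i=0$ and injective for $i=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $i=1,2,3,4$, the term $\bigwedge^i\sU_\tau^\vee$ of the Koszul complex has a filtration whose factors are, respectively,
\begin{equation}\label{eq:koszul}
\sU_{p_j}^\vee;\qquad \sO(-1)\text{ and }\sU_{p_1}^\vee\otimes\sU_{p_2}^\vee;\qquad\sU_{p_j}^\vee(-1);\qquad\sO(-2).
\end{equation}
Tensor the complex with $\sU_z$ or $\sU_x\otimes\sU_y^\vee$.
Then apply Proposition~\ref{prop:vanish}, the equality $\Ext^i(\sU_y,\sU_x)=\Ext^i_C(\sO_y,\sO_x)$, and Serre duality.
\end{proof}

\section{The dual K3 surface}\label{sec:T}

\subsection{The Fourier--Mukai transform}\label{ssec:FM}
In this subsection we only assume that $h$ is primitive.
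Fix an ample class in a chamber for $(2,h,6)$ whose closure contains $h$, and let $T$ be the corresponding moduli space of stable sheaves $E_t$.
Its members are $\mu$-semistable for $h$, and it contains all the $\mu$-stable sheaves with this Mukai vector.
By \cite{Muk87,Cal02}, $T$ is a K3 surface, and there is a universal sheaf $\sE$ on $S\times T$, twisted by a Brauer class $\beta$ on $T$, such that
\[
\Phi\colon D^b(S)\to D^b(T,\beta),\qquad A\mapsto R\pi_{T*}(A\otimes\sE),
\]
is an equivalence.
Sheaves on $T$ will be $\beta$-twisted.
For $x\in S$, put $E_x=\Phi(\sO_x)$.

All $E_t$ are locally free.
If $E_t$ is $\mu$-stable, this follows from $v(E_t^{\vee\vee})^2\ge-2$.
Otherwise its stable factors are $I_{Y_1}(D)$ and $I_{Y_2}(h-D)$, with $D\cdot h=12$ and $D^2=4+|Y_1|+|Y_2|$.
Since $h\neq 2D$, we have $D^2\le4$, so both $Y_i$ are empty.
A very general $E_t$ is $\mu$-stable, because $T$ is not dominated by a space of extensions.

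Normalize the Mukai vector of $B\in D^b(T,\beta)$ by
\[
v(B)=\frac{\operatorname{ch}(B\otimes E_x^\vee)}{\sqrt{\operatorname{ch}(E_x\otimes E_x^\vee)}}\sqrt{\operatorname{td}_T}=(R,\gamma,r/2).
\]
Then $v(E_x)=(2,0,0)$ and $r=\chi(E_x,B)$.
The class $4[\sO_x]-[\sO_S]$ has Mukai vector $(-1,0,3)$, and its transform has rank zero.
We define $\hat h\in\Pic T$ as the determinant of this transform, so that $(\hat h^2)=6$.
We put $e=\gamma\cdot\hat h$ and call $(R,e,r)$ the \emph{type} of $B$.
The type is additive, and the slope is $e/R$.

Write $v(\Phi^{-1}B)=(r,D,b)$ and $d=D\cdot h$.
Since $\Phi$ preserves the Mukai pairing, we have
\begin{equation}\label{eq:dict}
R=d+6r+2b,\qquad e=-6r-\tfrac d2,\qquad\Delta(D)=4e^2-24\gamma^2,\qquad v(B)^2=\gamma^2-Rr.
\end{equation}
In particular $e\equiv R/2\pmod\bZ$.
The types of $E_x$, $E_x(-\hat h)$, $\Phi(\sO_S)$ and a point of $T$ are
\[
(2,0,0),\qquad(2,-12,12),\qquad(8,-6,1),\qquad(0,0,2).
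\]
For a twisted line bundle $M$, Riemann--Roch gives
\begin{equation}\label{eq:zeros}
c_2(E_x\otimes M^\vee)=r(M)=\gamma^2+2.
\end{equation}

Let $\sA\subset D^b(S)$ be the tilted heart consisting of the two-term complexes such that $\mathcal H^{-1}$ is torsion-free with all slopes $\le-12$, and $\mathcal H^0$ modulo torsion has all slopes $>-12$.

\begin{lemma}\label{lem:heart}
The class $\hat h$ is nef.
A sheaf in $\Phi(\sA)$ has only subsheaves with $e\le0$; in particular every $E_x$ is $\mu$-stable.
A torsion-free sheaf whose slopes are all negative lies in $\Phi(\sA)$.
\end{lemma}

\begin{proof}
We first show that $\Phi(\sA)$ has cohomology only in degrees $0$ and $1$.
For a sheaf $A\in\sA$, we have $H^2(A\otimes E_t)=\Hom(A,E_t^\vee)^\vee=0$.
It remains to see that $\mathcal H^0\Phi(A)=0$ for a $\mu$-stable bundle $A$ of slope $\le-12$.
If not, then $\Hom(E_t^\vee,A)\neq0$ for all $t$, so $A$ has rank two and slope $-12$.
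Each nonzero map $E_t^\vee\to A$ is then an isomorphism away from the curves of degree zero, and hence is unique up to scalar.
So $M=\mathcal H^0\Phi(A)$ is a twisted line bundle and $E_x\simeq M^{\oplus2}$ for general $x$.
But $E_x$ is simple.

By \cite[Lemma 1.1.2]{Pol07}, it follows that the sheaves in $\Phi(\sA)[1]$ and those in $\Phi(\sA)$ form a torsion pair $(\sT,\sF)$.
By \eqref{eq:dict}, we have $e\ge0$ on $\sT$ and $e\le0$ on $\sF$.
This gives the last two assertions; note that $e\neq0$ in rank one.
A sufficiently positive sheaf $B$ on an integral curve in $T$ has $\Phi^{-1}B$ concentrated in degree $-2$.
So $B\in\sT$, and $\hat h$ is non-negative on the curve.
\end{proof}

\subsection{Consequences of admissibility}
From here to the end of Section~\ref{ssec:exist}, $(S,h)$ is admissible.

\begin{lemma}\label{lem:sextic}
$|\hat h|$ maps $T$ birationally onto a complete intersection $\bar T\subset\bP^4$ of a quadric $Q$ and a cubic, with at most rational double points.
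A general tangent hyperplane cuts out an integral curve with exactly one node, disjoint from the singularities of $\bar T$.
\end{lemma}

\begin{proof}
By \eqref{eq:dict}, an elliptic curve of degree $1$ or $2$ on $T$ would give $\Delta=4$ or $16$.
So the first assertion follows from \cite{SD74}.
Since $\bar T$ is not covered by lines, the second follows from biduality and the $2$-connectedness of the members of $|\hat h|$ \cite{SD74}.
\end{proof}

\begin{lemma}\label{lem:bog}
A $\mu$-stable sheaf of type $(R,e,r)$ with $R\le7$ satisfies $6Rr\le e^2$, unless $R=2$, $e\equiv3\pmod6$ and $12r=e^2+3$.
\end{lemma}

\begin{proof}
We have $e^2-6Rr=6v^2+\Delta/4$, where $v^2\ge-2$ is even and $\Delta\equiv d^2\pmod{48}$.
If this is negative, then $v^2=-2$ and $\Delta\in\{0,36\}$, and $R$ is even.
If $\Delta=0$, then $e=6k$ with $k\equiv r\pmod2$, and $Rr=6k^2+2$.
This forces $k$ to be odd and $8\mid R$.
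If $\Delta=36$, then $e=3k$ with $k$ odd, and $Rr=(3k^2+1)/2\equiv2\pmod{12}$.
Hence $R=2$.
\end{proof}

\begin{proposition}[Subsheaves of $V$]\label{prop:V}
$V=\Phi(\sO_S)$ is a vector bundle of type $(8,-6,1)$.
A subsheaf of rank $1,\dots,7$ has, respectively,
\[
e\le-\tfrac32,\ -3,\ -\tfrac72,\ -5,\ -\tfrac{11}2,\ -6,\ -\tfrac{13}2.
\]
\end{proposition}

\begin{proof}
To see that $H^1(E_t)=0$, consider an extension $0\to\sO_S\to X\to E_t\to0$, so that $v(X)=(3,h,7)$.
A stable factor with Mukai vector $(r,D,b)$ has $0\le d\le12r$ and $2rb\le D^2+2$.
If $D\notin\bZ h$, this gives $4b\le d^2/(12r)+1/r$, and so $4b\le d$ by integrality.
If $D\in\{0,h\}$, then again $4b\le d$, unless the factor is $\sO_S$.
Since $4\cdot7>24$, the factor $\sO_S$ occurs.
As $E_t$ has no torsion-free quotient of slope zero, it is the last factor, and it splits the extension.
Thus $V$ is a vector bundle.

By Lemma~\ref{lem:bog}, a $\mu$-stable sheaf of rank $\le7$ with slope in $[-3/4,0]$ has $r\le0$.
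Suppose that $V$ is not $\mu$-stable.
By Lemma~\ref{lem:heart}, it has a proper nonzero saturated subsheaf $B$ with slopes in $[-3/4,0]$ such that $V/B$ has negative slopes.
Then $r(B)\le0$.
On the other hand, $\Phi^{-1}B$ is a subobject of $\sO_S$ in $\sA$, and so is a sheaf of positive rank $r(B)$.
Hence $V$ is $\mu$-stable.

Let $B\subset V$ be a saturated subsheaf of maximal rank that violates the stated bounds.
Then $e(V/B)<0$.
The quotient $V/B$ has no subsheaf of positive slope, since the preimage would again violate the bounds.
So its slopes lie in $(-3/4,0]$, whence $r(V/B)\le0$ and $r(B)\ge1$.
Choose a stable factor of $B$ with $r\ge1$.
According as its rank $R$ is $1,\dots,7$, Lemma~\ref{lem:bog} gives
\[
-e-R\ \ge\ \tfrac32,\ 1,\ \tfrac32,\ 1,\ \tfrac12,\ 0,\ -\tfrac12 .
\]
The other factors have slope $<-3/4$.
According as their total rank $R$ is $0,\dots,6$, their sum has
\[
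-e-R\ \ge\ 0,\ \tfrac12,\ 0,\ -\tfrac12,\ 0,\ -\tfrac12,\ -1 .
\]
Adding, we find that $-e(B)-\rk B$ is positive in rank $\le5$, non-negative in rank $6$, and at least $-1/2$ in rank $7$.
These are the stated bounds, a contradiction.
\end{proof}

\section{Restriction to singular hyperplane sections}\label{sec:C}

Let $C'\in|\hat h|$ be integral of geometric genus $3$.
It has a single node or cusp $o$, and it is disjoint from all curves of degree zero.
Let $\nu\colon C\to T$ be its normalization.
Fix a trivialization of $\nu^*\beta$, and let $\sE_C$ be the pull-back of $\sE$ to $S\times C$.
Since $S$ is regular, $\xi=\det\nu^*E_x$ does not depend on $x$.
Defining $e$ on $C$ by means of $\xi$, we have $e(\nu^*B)=e(B)$ for a bundle $B$ on $T$.
For a bundle $G$ of rank $m$ on $C$, the sheaf $\nu_*G$ has type
\[
(0,\ 6m,\ 2e(G)-4m).
\]
For $m=1$, formula \eqref{eq:dict} gives $\Delta(D)=0$ and
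\begin{equation}\label{eq:c1S}
D=-\tfrac12(r+1)h.
\end{equation}
So $r$ is odd, which means that $\deg\xi$ is odd.

\subsection{The classifying map}

\begin{proposition}\label{prop:stable}
$\nu^*E_x$ is stable for every $x\in S$.
The induced map $f\colon S\to\sN$ satisfies $f^*\sU\simeq\sE_C$ and $f^*\alpha=h$.
\end{proposition}

\begin{proof}
Suppose that $\nu^*E_x$ has a quotient line bundle $L$ with $e(L)\le-1/2$.
Let $K$ be the kernel of $E_x\to\nu_*L$, and $j$ the length of the cokernel.
Then $K$ has type $(2,-6,r)$ with $r\ge5+2j$.
By Lemma~\ref{lem:bog}, it has two stable factors $M_1\subset K$ and $M_2$.
According as $e(M_1)=-\frac12,-\frac32,-\frac52$, the same lemma bounds $(r(M_1),r(M_2))$ by $(0,5)$, $(0,3)$, $(1,2)$.
So $e(M_1)=-1/2$ and $j=0$.

The saturation of the line bundle $M_1$ in $E_x$ also has $e=-1/2$, so it agrees with $M_1$ along $C'$.
It has $r\le0$, and is therefore a subbundle by \eqref{eq:zeros}.
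But $j=0$ means that $E_x\to\nu_*L$ is bijective on the fibers at $o$, so $K\to E_x$ vanishes at $o$.
This is a contradiction.

Write $f^*\sU=\sE_C\otimes\sO_S(A)$.
Since $\sE_C\simeq\sE_C^\vee\otimes(\sO(h)\boxtimes\xi)$, a comparison of \eqref{eq:c1} and \eqref{eq:c1S} gives $(\chi-1)f^*\alpha=(\chi-1)h+2\chi A$ for every odd $\chi$.
Hence $A=0$ and $f^*\alpha=h$.
\end{proof}

\subsection{Quotients of $\nu^*V$}

\begin{proposition}\label{prop:quot}
A quotient bundle $G$ of $\nu^*V$ of rank $m=1,2,3,4$ has $e(G)\ge\frac12,-1,-\frac32,-3$, respectively.
\end{proposition}

\begin{proof}
Take a counterexample with $m$ minimal, and put $n=e(G)$.
Thus $n\le-\frac12,-2,-\frac52,-4$, respectively.
Let $K$ be the kernel of $V\to\nu_*G$, and $j$ the length of the cokernel.
Then $K$ has type
\[
(8,\ -6-6m,\ 1+4m-2n+2j).
\]
Since $v(K)^2\le e^2/6-8r<-2$, its stable factors have rank at most $7$.
Let $Y$ be the last one, of rank $R$ and slope $-\lambda$.
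Let $B$ be the quotient of $V$ by the saturation of $\ker(K\to Y)$.
Then $Y\subset B$, and $B/Y$ is a quotient of $V/K$.
Its generic rank $m'$ on $C'$ is at most $\min(m,R)$, and $R\lambda=6m'-e(B)$.
Proposition~\ref{prop:V} gives
\begin{equation}\label{eq:a}
\lambda\le1+\frac{6m'-2}R\quad(R\ge2),\qquad\qquad\lambda\le6m'-\frac12\quad(R=1).
\end{equation}

If $m'=R$, there is a second bound.
In this case the image $G'$ of $\nu^*V$ in $\nu^*B^{\vee\vee}$ is a quotient of $G$ of rank $R$, and we claim that
\begin{equation}\label{eq:b}
\lambda\le4+\frac{2j-e(G')}R.
\end{equation}
Let $B_o$ be the fiber of $B^{\vee\vee}$ at $o$, and consider
\[
G'|_{P'}\to B_o\otimes\sO_{P'}\to B_o\otimes(\sO_{P'}/\bC)\simeq B_o.
\]
The composite kills the image of $V$, which has codimension at most $j$.
So its image $B_o'$ has dimension at most $j$.
The first map is $\sO_{P'}$-linear, and $\bC\subset\sO_{P'}$ contains no nonzero ideal.
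Hence the first map takes values in $B_o'\otimes\sO_{P'}$.
This shows $e(B)-e(G')\ge2(R-j)$, which is \eqref{eq:b}.

Next we show that all slopes of $K$ are at most $-1$.
Otherwise, by Proposition~\ref{prop:V}, the first stable factor has rank $7$ and $e=-13/2$.
Then $R=1$, and \eqref{eq:a} forces $m=m'=1$ and $\lambda=11/2$.
Lemma~\ref{lem:bog} gives $r(K)\le1+5$, so $n=-1/2$ and $j=0$.
This contradicts \eqref{eq:b}.

Put $\lambda'=\max(\lambda,5)$, which is less than $7$ by \eqref{eq:a}.
A stable factor of $K$, of type $(R_i,e_i,r_i)$, has slope in $[-\lambda',-1]$, and so satisfies
\[
6r_i\le-(1+\lambda')e_i-\lambda'R_i.
\]
This follows from Lemma~\ref{lem:bog} by convexity, and is checked directly for the exceptional types $(2,-3,1)$ and $(2,-9,7)$.
Summing over the factors, we get
\begin{equation}\label{eq:c}
(m-\tfrac13)\lambda'\ge3m-2n+2j.
\end{equation}
In particular $\lambda'>5$, so $\lambda=\lambda'$, and for $m=1,2,3,4$ we have, respectively,
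\begin{equation}\label{eq:d}
\lambda\ \ge\ 6+3j,\qquad6+\frac{6j}5,\qquad\frac{21+3j}4,\qquad\frac{60+6j}{11}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $m'<R$, then \eqref{eq:a} gives $\lambda\le7-8/(m+1)$. This is $3,\frac{13}3,5,\frac{27}5$, respectively, contrary to \eqref{eq:d}.
\item If $m'=R=m$, then $G'=G$. Now \eqref{eq:b} and \eqref{eq:c} give $\lambda/3\le m+n\le1/2$, which is absurd.
\item If $m'=R<m$, then $G'$ satisfies the proposition. So \eqref{eq:b} gives $\lambda\le9/2$ for $j=0$ and $\lambda\le11/2$ for $j=1$. For $j\ge2$, we use $\lambda\le19/3$, which follows from \eqref{eq:a}. Each of these contradicts \eqref{eq:d}.\qedhere
\end{itemize}
\end{proof}

\subsection{Extension of homomorphisms}

\begin{lemma}\label{lem:general}
The following hold for very general $x\in S$.
\begin{enumerate}
\item Every rank one subsheaf of $E_x$ has $e\le-5/2$.
\item If $B$ is torsion-free of type $(2,0,r)$ with $r\ge0$, then any injection $B\to E_x$ or $E_x\to B$ is an isomorphism.
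\item The evaluation map $V\to E_x$ is surjective. Its kernel $K_x=\Phi(I_x)$ has type $(6,-6,1)$, and every rank five subsheaf of $K_x$ has $e\le-13/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A saturated rank one subsheaf with $e\ge-3/2$ has $r\le0$.
By \eqref{eq:zeros}, $E_x$ is then an extension of line bundles.
There are countably many spaces of such extensions.
In each, the sheaves of the form $E_y$ make up an open subset, which cannot dominate $S$.

(2) $B$ is $\mu$-stable, so Lemma~\ref{lem:bog}, applied to $B^{\vee\vee}$, shows that $B$ is locally free with $r=0$.
The determinant of the injection vanishes on a divisor $\Gamma$ of degree zero, and $v(B)^2=\Gamma^2$.
If $\Gamma\neq0$, then $B$ is rigid and $\nu^*B\simeq\nu^*E_x$.
There are only countably many rigid stable bundles and $f$ is not constant, so this does not occur for very general $x$.

(3) By Proposition~\ref{prop:V}, the image has rank two and $e=0$, and the kernel is $\mu$-stable.
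So the kernel has $r\le1$, and (2) applies to the image.

Suppose that $B\subset K_x$ is saturated of rank five with $e=-11/2$.
It is $\mu$-stable by Proposition~\ref{prop:V}, so $r(B)\le1$.
Then $M=(K_x/B)^{\vee\vee}$ has $e=-1/2$ and $\chi(E_x,M)=r(M)\ge0$.
Both $\Hom(E_x,M)$ and $\Hom(M,E_x)$ vanish, so $\Ext^1(E_x,M)=0$.
Hence $K_x\to M$ extends to $V$, contrary to the bound in rank $7$.
\end{proof}

\begin{proposition}\label{prop:extend}
For very general $x$, every homomorphism $\varphi\colon\nu^*K_x\to\nu^*E_x$ comes from a homomorphism $K_x\to E_x$.
In particular,
\[
\dim\Hom(\nu^*K_x,\nu^*E_x)\le\dim\Hom(I_x,\sO_x)=2.
\]
\end{proposition}

\begin{proof}
Suppose that $\varphi$ does not extend.
Let $X$ be the kernel of the map $K_x\oplus E_x\to\nu_*\nu^*E_x$ given by the difference of $\varphi$ and the restriction.
It is locally free, and there is an exact sequence
\[
0\to E_x(-\hat h)\to X\to K_x\to\sO_o^{\oplus j}\to0\qquad(0\le j\le2).
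\]
So $X$ has type $(8,-18,13-2j)$ and is not $\mu$-stable.

\emph{Step 1.}
Let $X_1\subset X$ be saturated of rank $6$ with $X_1\cap E_x(-\hat h)=0$, and write $e(X_1)=-6-\delta$.
We claim that
\begin{equation}\label{eq:delta}
\delta\ge\max(1,2j).
\end{equation}
The determinant of $X_1\to K_x$ defines a divisor of degree $\delta$ with multiplicity at least $j$ at $o$.
Either it contains $C'$ or it meets $C'$ properly, and in both cases $\delta\ge2j$.
If $\delta=0$, then $j=0$, and $X_1$ is $\mu$-stable, so $r(X_1)\le1$.
Lemma~\ref{lem:general}(2) then applies to $E_x\to(X/X_1)(\hat h)$.
It shows that $X_1\simeq K_x$, so that $X_1$ is the graph of an extension of $\varphi$.
This proves the claim.

\emph{Step 2.}
We bound a subsheaf of $X$ by applying Proposition~\ref{prop:V} and Lemma~\ref{lem:general} to its intersection with $E_x(-\hat h)$ and to its image in $K_x$.
In rank $1,2,3,4,5,7$ we get, respectively,
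\[
e\le-\tfrac32,\ -3,\ -\tfrac72,\ -5,\ -\tfrac{13}2,\ -\tfrac{29}2 .
\]
A saturated subsheaf of rank $6$ is as in Step 1, or has $e\le-15$.
So all slopes of $X$ are at most $-7/6$.
Torsion-free quotients of rank $1$ or of rank $\ge4$ have slope at least $-7/2$, and those of rank $3$ have $e\ge-23/2$.
It follows that at most one stable factor $Y$ has slope $<-7/2$.
Either $Y$ has rank $3$ and $e=-23/2$, or it has rank $2$ and $e=\delta-12$, where $\delta\le4$ satisfies \eqref{eq:delta}.

\emph{Step 3.}
Consider the additive function $\Lambda=10r+8e+7R$.
We have $\Lambda(X)=42-20j>0$.
The polynomial $\frac{10}6u^2+8u+7$ is negative on $[-7/2,-7/6]$, and $\Lambda$ vanishes on the type $(2,-3,1)$.
So $\Lambda\le0$ on all stable factors other than $Y$, by Lemma~\ref{lem:bog}.
Therefore $Y$ exists and $\Lambda(Y)\ge42-20j$.

If $Y$ has rank $3$, then $r(Y)\le7$ and $\Lambda(Y)\le-1$.
If $Y$ has rank $2$, then Lemma~\ref{lem:bog} and \eqref{eq:delta} give the following table.
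\[
\begin{array}{l|rrrr}
\delta&1&2&3&4\\ \hline
r(Y)\le&10&8&7&5\\
\Lambda(Y)\le&26&14&12&0\\
42-20j\ge&42&22&22&2
\end{array}
\]
Every case is a contradiction.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Construction of presentations}\label{ssec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Curves $C'$ exist by Lemma~\ref{lem:sextic}.
For any of them, Proposition~\ref{prop:stable} gives $f\colon S\to\sN$ and a restriction map $W\to\pi_{C*}\sE_C=\nu^*V$.

\emph{The section.}
The restriction map has rank at least $4$.
Indeed, its image generates $E_{\nu(z)}$ for each $z$, and a rank two bundle generated by three sections has $c_1^2=c_2$, whereas here $c_1^2=24$ and $c_2=8$.
Suppose that it has a kernel $K\ne0$.
Then its cokernel modulo torsion has the same rank as $K$, and has
\[
e\le e(\nu^*V)-e(W)+e(K)=e(K)+2.
\]
This is incompatible with Propositions~\ref{prop:W} and~\ref{prop:quot}.
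So there is an exact sequence
\[
0\to W\to\nu^*V\to\tau\to0
\]
with $\tau$ of length two.
It defines $s\in H^0(\sU_\tau)$, and $f$ factors through $Z=(s)_0$.
By the definition of $\hat h$ and adjunction, $\det\nu^*V=\xi^4(-K_C-P')$.
Lemma~\ref{lem:det} now gives $P+P'\sim K_C$.

\emph{The zero scheme at a general point of the image.}
Let $x$ be very general and $F=\nu^*E_x$.
Suppose that $f(y)=f(x)$.
The maps from $\nu^*V$ to $\nu^*E_x$ and $\nu^*E_y$ then agree, because they agree on $W$.
So $K_x\to E_y$ factors through $E_y(-\hat h)$, and it vanishes for slope reasons.
This map is the transform of $I_x\to\sO_y$, so $y=x$.
Thus $f$ is birational onto its image.

If a first order deformation $F_\varepsilon$ of $F$ is tangent to $Z$, then $\nu^*V\to F$ lifts to $F_\varepsilon$.
So the tangent space of $Z$ lies in the kernel of $\Ext^1(F,F)\to\Ext^1(\nu^*V,F)$, which is a quotient of $\Hom(\nu^*K_x,F)$.
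By Proposition~\ref{prop:extend}, $Z$ is smooth of dimension two at $F$, and coincides with $f(S)$ there.

\emph{The whole zero scheme.}
Let $\mathcal K$ be the Koszul complex of $s$, placed in degrees $[-4,0]$; we do not yet know that it is a resolution.
By \eqref{eq:koszul} and Proposition~\ref{prop:vanish}(1), its hypercohomology $\mathbb H^0(\mathcal K)$ is spanned by $1\in H^0(\sO_\sN)$.
Let $u\colon\mathcal K\to\sO_Z\to Rf_*\sO_S$ be the natural map.
Its source and target are self-dual for $R\mathcal Hom(-,\omega_\sN)[4]$, because $\det\sU_\tau=\omega_\sN^{-1}$ and $\omega_S=\sO_S$.
So we obtain a dual map $u'\colon Rf_*\sO_S\to\mathcal K$.
It induces an $\sO_Z$-linear map $f_*\sO_S\to\sO_Z$, which sends $1$ to a constant.
The constant is nonzero, since $u$ and $u'$ are isomorphisms at the generic point of $f(S)$.

Hence $\sO_Z$ is a direct summand of $f_*\sO_S$.
As $f_*\sO_S$ is torsion-free of rank one on $f(S)$, we conclude that $\sO_Z=f_*\sO_S$.
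Since $f^*\alpha=h$, this means $Z\simeq\bar S$.
We have proved (1) and (2).

\emph{Proof of (3).}
The bundles $\sU_z|_S$ define $\nu\colon C\to T$.
By \eqref{eq:c1}, formula \eqref{eq:c1S} holds for the sheaves $\nu_*L$ with $L\in\Pic C$.
So \eqref{eq:dict} gives $\nu_*[C]\cdot\hat h=(\nu_*[C])^2=6$, whence $\nu_*[C]=\hat h$.
Since $\hat h$ is primitive, $\nu$ is the normalization of an integral member of $|\hat h|$.
This paragraph does not use admissibility.

It remains to note that any presentation satisfies
\begin{equation}\label{eq:Ws}
W_s=\pi_{C*}(\sU|_{S\times C}).
\end{equation}
Indeed, $W_s$ is torsion-free, for otherwise $(s)_0$ would have dimension at least $4$.
It maps to the right side because $s$ vanishes on $S$, and the map is injective by Corollary~\ref{cor:Z}(1).
Both sides have rank $8$ and $e=-6$, the right side by Grothendieck--Riemann--Roch.
\end{proof}

\subsection{Necessity of admissibility}
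For fixed $(C,\xi)$, the bundles $W_s$ are parametrized by the Quot scheme of length two quotients of $W^\vee$.
It is smooth and irreducible of dimension $16$.
Its fibers over $C^{(2)}$ have dimension $14$, and the general one is $\bP^7\times\bP^7$.
Changing $\xi$ only twists these data.
Letting $C$ vary, we get a smooth irreducible Deligne--Mumford stack $\sP$ of dimension $22$.

Let $\sP^\circ$ be the open part where $(s)_0$ is a surface with at most rational double points.
It is connected and contains the presentations just constructed.
So all these surfaces are primitively polarized K3 surfaces of degree $24$, and $v(\sU_z|_S)=(2,h,6)$.

\begin{lemma}\label{lem:reduce}
If some member of $\sP^\circ$ is not admissible, then there is one for which, moreover, $C$ is not hyperelliptic, all $\sU_z|_S$ are simple, and $\Pic S$ has rank two.
\end{lemma}

\begin{proof}
We first identify $\sigma$.
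The triples $(S,h,C')$ of Theorem~\ref{thm:sections} with $C'$ nodal depend on $19+3$ parameters and are determined by their presentations.
So they are dense in $\sP$.
For them, $\sU_{p_1'}|_S\simeq\sU_{p_2'}|_S$, and Corollary~\ref{cor:Z}(2) gives $\sigma(P)=P'\sim K_C-P$.
Failure of acyclicity is a closed condition, so $\sigma(P)\sim K_C-P$ for all $P$ on all non-hyperelliptic curves.

Non-admissible surfaces form a union of Noether--Lefschetz divisors, each locally given by one equation on the period domain.
So the non-admissible locus in $\sP^\circ$ has a component $\sD$ of dimension $21$.
Consider two irreducible divisors in $\sP$: the hyperelliptic locus, and the closure of the locus where $\sigma(P)$ is not reduced.
Both contain the admissible presentation of Example~\ref{ex:segre}, for which the only member of $|K_C-P|$ is twice the conjugate of $p$.
Hence a general point of $\sD$ lies on neither.

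At such a point, Corollary~\ref{cor:Z}(2) shows that $z\mapsto\sU_z|_S$ is an immersion of $C$ into the moduli space of simple sheaves on $S$.
That space is smooth, two-dimensional and symplectic \cite{Muk84}, so the normal bundle of the immersion is $K_C$.
For fixed $(S,h)$, such immersions therefore depend on at most $3$ parameters.
By \eqref{eq:Ws}, the immersion determines the point of $\sP$.
Thus the image of $\sD$ in the moduli space of K3 surfaces has dimension at least $18$, and its very general point has Picard number two.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sections}, it suffices to rule out a presentation as in Lemma~\ref{lem:reduce}.
For such a surface, the values of $\Delta$ are the numbers $k^2\Delta_0$ with $k\in\bZ$, where $\Delta_0\in\{1,4,9,16,25,33\}$.
In particular $48$ and $52$ are not values, and $h$ is ample.

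\emph{Step 1: every $\sU_z|_S$ is $\mu$-stable.}
Otherwise there is an exact sequence
\[
0\to\sO(h-D)\to\sU_z|_S\to I_Y(D)\to0,\qquad d=D\cdot h\le12,\quad|Y|=8-d+D^2.
\]
The sheaf $I_Y(D)$ is globally generated and, by Corollary~\ref{cor:Z}(1), has no higher cohomology.
So $D\ne0$ and $h^0(I_Y(D))=d-6-D^2/2\ge2$.
If equality holds, then $|Y|=D^2$ and $(D^2,d)=(0,8)$.
Otherwise $9+D^2/2\le d\le8+D^2$, and $(D^2,d)$ is $(2,10)$, $(4,11)$, $(4,12)$ or $(6,12)$.
Only $(0,8)$ and $(4,11)$ are possible on $S$.

Suppose that $(D^2,d)=(0,8)$.
Then $Y=\emptyset$ and $|D|$ is an elliptic pencil.
We use the Hecke map from $\bP(\sU_z)$ to the moduli space $\sN^+$ of semistable bundles with even determinant (see \cite{Bea88} and \cite[Section 3.3]{KM23}).
It pulls the ample generator back to the tautological bundle, and its fibers over stable bundles are isomorphic to $\bP^1$.
The remaining points of $\sN^+$ form the Kummer variety, and the generator pulls back to $2\Theta$ on the Jacobian.
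The quotient $\sO(D)$ embeds $S$ in $\bP(\sU_z)$, and the Hecke map contracts the members of $|D|$ and sends $S$ onto a curve of degree one.
This curve must lie in the Kummer variety.
Its preimage contains a curve of $\Theta$-degree one, which is impossible because a Jacobian is indecomposable.

Suppose that $(D^2,d)=(4,11)$.
The class $2D-h$ has square $-4$ and negative degree, and $h-2D$ is not effective because $\sU_z|_S$ is simple.
So $\sO(2D-h)$ is acyclic.
Since $|Y|=1$ and the extension is not split, we get $R\Gamma(\sU_z|_S(D-h))=\bC$.
This condition is open in $z$.
By what we have shown, it is equivalent to the closed condition $H^0(\sU_z|_S(D-h))\ne0$, so it holds for all $z$.
Then $\pi_{C*}(\sU|_{S\times C}(D-h))$ is a line bundle, and Grothendieck--Riemann--Roch gives $e=-6+13/2>0$ for it.
It maps nontrivially to $\sU|_{\{x\}\times C}$ for general $x$, contrary to stability.

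\emph{Step 2.}
As in the proof of Theorem~\ref{thm:sections}(3), we now have a map $\nu\colon C\to T$ that is birational onto a member of $|\hat h|$, with $\sU|_{S\times C}=\sE_C$.
We use the results of Section~\ref{ssec:FM}.

Suppose that $\Delta_0\in\{1,4,16\}$.
Choose $D$ with $\Delta(D)=16$; after a change of sign, $d\equiv-4\pmod{12}$.
By \eqref{eq:dict}, the transform of a suitable vector $(r,D,b)$ has $R=0$ and $e=2$.
This gives $\gamma\in\Pic T$ with $\gamma^2=0$ and $\gamma\cdot\hat h=2$.
Since $h^0(\gamma)\ge2$ and $h^0(\gamma-\hat h)=0$, the curve $C$ is hyperelliptic, a contradiction.

Suppose that $\Delta_0\in\{9,25,33\}$, and choose $D$ with $\Delta(D)=\Delta_0$.
Then $d$ is odd, so the transform of a suitable vector $(r,\pm D,b)$ has $R=1$ and $e\in\{-\frac12,-\frac32,-\frac52\}$.
Its determinant is a twisted line bundle $M$, and \eqref{eq:dict} and \eqref{eq:zeros} give
\[
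\chi(M,E_x)=r(M)=2+\frac{4e^2-\Delta_0}{24}.
\]
This integer is at least $1$, and at least $2$ if $e=-5/2$.
Since $E_x$ is $\mu$-stable, $\Hom(E_x,M)$ and $\Hom(M,E_x(-\hat h))$ vanish.
Hence $\dim\Hom(\nu^*M,\nu^*E_x)\ge r(M)$ for all $x$.

It follows that one line bundle $L$ with $e(L)=-3/2$ maps nontrivially to every $\nu^*E_x$.
If $e\ge-3/2$, take a subsheaf of $\nu^*M$.
If $e=-5/2$, take $\xi\otimes\nu^*M^{-1}\otimes K_C^{-1}$ and use Riemann--Roch.
By Lemma~\ref{lem:theta}, the map $W\to\pi_{C*}(\sU|_{S\times C})$ is then not injective.
This contradicts Corollary~\ref{cor:Z}(1).
\end{proof}

\section{Distinct points and the hyperelliptic case}\label{sec:Q}

Let $(S,h)$ be admissible, and let $Q\supset\bar T$ be the quadric of Lemma~\ref{lem:sextic}.
If $Q$ is singular, a pencil of planes in $Q$ cuts out moving curves $\gamma$ of degree at most $3$.
By \eqref{eq:dict}, they have degree $3$ and give $\Delta=36$.
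If $Q$ has rank $3$, then $\hat h-2\gamma$ is moreover effective, nonzero and of degree zero.
Its components are $(-2)$-curves, which give $\Delta=48$.
So $Q$ is smooth if $\Delta$ omits $36$, and has rank at least $4$ if $\Delta$ omits $48$.

\begin{lemma}\label{lem:lines}
Assume that $Q$ has rank at least $4$.
Then the tangent plane $\Pi$ of $\bar T$ at a general point $o$ meets $Q$ in two distinct lines $l_1$, $l_2$, and each $l_i$ meets $\bar T$ in a further point $y_i\neq o$.
\end{lemma}

\begin{proof}
Since $\bar T$ is not a cone, $\Pi$ does not contain a singular point of $Q$; in particular $\Pi\not\subset Q$.
Choose a local parametrization $\phi(u,w)\in\bC^5$ of $\bar T$ such that $l=\langle\phi,\phi_u\rangle$ lies in $Q$.
For the bilinear form of $Q$, differentiation shows that $\phi_{uu}$ is orthogonal to $l$.

Suppose that $\Pi\cap Q=2l$ identically.
Then $\Pi=l^\perp$, so $Q$ is smooth.
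From $(\phi_u,\phi_w)=0$ we get $(\phi_{uu},\phi_w)=-(\phi_u,\phi_{uw})=0$, whence $\phi_{uu}\in\Pi^\perp=l$.
Suppose instead that the two lines are distinct, but that $l$ always has contact of order at least three with the cubic.
Then $\phi_{uu}\in\Pi\cap l^\perp=l$.
In both cases the curves $w=\mathrm{const}$ are lines, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
With $o$ as in the lemma, let $C'$ be an integral hyperplane section whose only singularity is a node at $o$.
The system $|K_C|$ is cut out by the planes through $o$ in the span of $C'$.
Hence $|K_C-P'|$ has a single member, namely the divisor $y_1+y_2$ cut out by $\Pi$.
By Theorem~\ref{thm:sections}(2), we have $P=y_1+y_2$, and $y_1\ne y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ad}]
Here $Q$ is smooth.
Following \cite{KM23}, we take for $C'$ the section of $\bar T$ by the tangent hyperplane $o^\perp$ of $Q$ at a very general point $o\in\bar T$.
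It avoids the singularities of $\bar T$ and has a node at $o$, with tangent lines $l_1$ and $l_2$.

Suppose that $C'$ has another singular point $y$.
Then the line $l=\overline{oy}$ lies in $Q$, and the tangent plane of $\bar T$ at $y$ is $l^\perp$, which meets $Q$ in $2l$.
By Lemma~\ref{lem:lines}, such pairs $(y,l)$ form a family of dimension at most one.
These lines do not cover $\bar T$, so they miss $o$.
Thus $C'$ has only one node, and it is integral by $2$-connectedness.

Projection from $o$ makes $C$ a double cover of a conic, whose fiber over $l_i$ is $p_i'+p_i$, where $p_i=y_i$ as above.
So $C$ is hyperelliptic, and $p_1$, $p_2$ are non-Weierstrass points in different fibers.
We now use the following description (\cite{DR76,FK18}; see \cite[Sections 4.1 and 4.2]{KM23}).
The points $p_i$ correspond to distinct non-degenerate quadratic forms $q_i$, and $\sN$ is the intersection of the orthogonal Grassmannians $\Gr(\bC^8,2,q_i)$ in $\Gr(\bC^8,2)$.
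The bundles $\sU_{p_i}$ and $\sU_{p_i'}$ are the restrictions of the two spinor bundles of $\Gr(\bC^8,2,q_i)$, and have the same sections.
So $s=(s_1,s_2)$ is a pair of spinors, and $\bar S=L_1\cap L_2$, where $L_i\subset\Gr(\bC^8,2,q_i)$ is the zero locus of $s_i$.
If $s_i$ is not isotropic, then $L_i$ is the adjoint variety of $\Spin(7)$, by triality.

Suppose that $s_i$ is isotropic.
By triality, the opposite spinor bundle identifies $\Gr(\bC^8,2,q_i)$ with the variety of lines on a six-dimensional quadric, and $L_i$ with the lines that meet a fixed $\bP^3$.
The four linear forms defining this $\bP^3$ give sections of $\sU_{p_i'}|_S=E_o$ that generate a subsheaf of rank one.
They are independent by Corollary~\ref{cor:Z}(1).
Since $E_o$ is $\mu$-stable, we obtain a linear system $|D|$ without fixed components, with $h^0(D)\ge4$ and $D\cdot h\le11$.
Either $D^2\ge4$, or $D$ is composed with an elliptic pencil of degree at most $3$.
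Both contradict admissibility.
Hence $L_1$ and $L_2$ are adjoint varieties.
\end{proof}

\end{document}
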